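# Tropical Brill–Noether loci: isolated points, universality, and the failure of regeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright, Jensen and Payne asked whether the Brill–Noether locus $W^r_d(\Gamma)$ of a metric graph has local dimension at least $\rho$ everywhere, and whether a class at which the local dimension equals $\rho$ must lift to a curve. We answer both questions negatively in every rank $r\ge1$. Every compact polyhedron occurs as a union of connected components of some $W^r_d(\Gamma)$, consisting entirely of non-liftable classes, even with $\rho=g-O(g^{2/3})$. The first question already fails on an open set of graphs of genus 9, and the second fails in genus 6.

## 1. Introduction

For a metric graph $\Gamma$ of genus $g$, let $W^r_d(\Gamma)\subset \operatorname{Pic}^d(\Gamma)$ be the set of classes of Baker–Norine rank at least $r$. Put $\rho=g-(r+1)(g-d+r)$, and assume $g-d+r\ge0$.

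On an algebraic curve every component of $W^r_d$ has dimension at least $\rho$, and $W^r_d$ is connected if $\rho\geq1$ [FL]. For limit linear series the same dimension bound holds, and the Eisenbud–Harris regeneration theorem smooths any series at which equality holds. Cartwright, Jensen and Payne asked for the tropical analogues [CJP, Questions 1.4 and 1.5].

**Question A.** Is the local dimension of $W^r_d(\Gamma)$ at least $\rho$ at every point?

**Question B.** Let $X$ be a totally degenerate curve over an algebraically closed valued field, with skeleton $\Gamma$. Suppose $W^r_d(\Gamma)$ has local dimension $\rho$ at a class $D$ that is rational over the value group. Must $D$ lift to a divisor of rank $r$ on $X$?

Question A is also recorded as open in [BJ, §7], and Pflueger [Pf] asks its marked version.

### Previous results

Both answers are positive for generic chains of loops [CDPR, CJP], and He proved further lifting theorems [He]. Question A has a positive answer for all chains of cycles [Pf], for $r=0$ [GST], and at every class that lifts to a curve (see [BJ, §7], [Pf]). In particular $\dim W^r_d(\Gamma)\ge\rho$ when $\rho\geq 0$. The Brill–Noether rank $w^r_d$ is then also at least $\rho$ [LPP, Le].

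It was known that $W^r_d(\Gamma)$ can be too *large*, even on open sets of graphs [LPP, Je]. Failures of lifting were found by Luo [ABBR, Example 5.13] and Coppens [Co], in loci of dimension greater than $\rho$. Cartwright [Ca] proved a universality theorem for the problem of lifting a given divisor. To my knowledge, no counterexample to Question A or B was known.

### New results

Call $D\in W^r_d(\Gamma)$ *liftable* if it is the tropicalization of a class of rank at least $r$ on some curve of genus $g$ with skeleton $\Gamma$. The ground field may be any complete, algebraically closed, nontrivially valued non-archimedean field.

**Theorem 1.** For every nonempty compact polyhedron $P$ there is a constant $C_P$ with the following property. Suppose
$$r\ge1,\qquad \rho\ge0,\qquad g-d+r\ \ge\ 28\,g^{2/3}+C_P .$$
Then there is a metric graph $\Gamma$ of genus $g$, with integer edge lengths, such that $W^r_d(\Gamma)$ has an open and closed subset $Z$ homeomorphic to $P$. No class in $Z$ is liftable, and $Z$ contains classes supported at integer points.

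Any prescribed $r\ge1$ and $\rho\ge0$ occur: take $g-d+r=\beta$ and $g=\rho+(r+1)\beta$ with $\beta$ large. This has three consequences.

* Taking $P$ to be a point refutes Question A, and hence its marked version, for all $r,\rho\ge1$. For fixed $r$ and all large $g$, isolated points occur with $\rho=g-O(g^{2/3})$.
* Taking $P$ to be a $\rho$-simplex refutes Question B for all $r\ge1$ and $\rho\ge0$. Curves with skeleton $\Gamma$ exist by [Ba, Appendix B].
* Taking $P$ disconnected shows that the Fulton–Lazarsfeld connectedness theorem fails for metric graphs, for all $r,\rho\ge1$.

The next two theorems give small examples. The first shows that special edge lengths are not needed.

**Theorem 2.** For each $s\ge1$ there is a nonempty open set of trivalent metric graphs of genus $3s+6$ for which $W^1_{2s+4}$ has an isolated point. Here $\rho=s$.

**Theorem 3.** Let $\Gamma$ be the complete graph $K_4$ with unit edge lengths and a loop of length 3 attached at three of its vertices. Then $g=6$, $\rho(6,1,4)=0$, and $W^1_4(\Gamma)$ consists of exactly five points. One of them, the sum of the four vertices of $K_4$, is not liftable.

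I do not know whether the exponent $2/3$, or the genera 9 and 6, are optimal.

### The idea

The construction comes from Coppens [Co], who attaches loops to a core graph. To reach a point of the loop at $x$, a divisor on the core must bring two chips to $x$. Different loops may be served by unrelated members of the linear system, so a divisor of rank two on the core has rank at least one on the whole graph.

Coppens uses this to produce unexpectedly many pencils. We use it to produce unexpectedly rigid ones. Three well-placed loops impose on a pencil all the local equations of a rank two system on the core, while $\rho$ counts only the equations of a pencil.

## 2. Tools

We use the Riemann–Roch and Abel–Jacobi theorems for metric graphs [GK, MZ] and Dhar's burning algorithm [Lu]. Thus
$$\operatorname{Pic}^0(\Gamma)=H_1(\Gamma,\mathbb R)^*/H_1(\Gamma,\mathbb Z),$$
where the boundary of an integral 1-chain is sent to its *periods*, that is, its length pairings with cycles. We often write a divisor for its class.

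The coefficient of $\operatorname{div}f$ at $x$ is the sum of the incoming slopes of $f$ at $x$. A divisor is *winnable* if it is equivalent to an effective one. Winnability is a closed condition in $\operatorname{Pic}^d$, and it holds whenever $d\ge g$. We say that $D$ *reaches* $x$ if $D-x$ is winnable.

The set $R(D)=\{f:D+\operatorname{div}f\ge0\}$ is closed under pointwise minimum. Considering $\min(f,f(x))$ gives the following rule.

**Truncation.** If $D\ge0$ and some $f\in R(D)$ has a positive incoming slope at $x$, then $D$ reaches $x$.

### 2.1 Rank and isolation

The first lemma is a case of Luo's theory of rank-determining sets [Lu]. It applies in particular to the vertex set of a model without loop edges.

**Lemma 4.** Let $S\subset\Gamma$ be finite and nonempty, and suppose each component of $\Gamma\setminus S$ has a tree as its closure. If $D$ reaches every point of $S$, then $D$ has rank at least one.

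*Proof.* Assume $D\ge0$. The set of reached points is closed. Suppose $U$ is a component of its complement. By truncation, every function in $R(D)$ is constant on $U$.

Since $\overline U$ is a tree, each boundary point $b_j$ of $U$ has exactly one direction leading into $U$. Choose $f_j$ vanishing on $U$ with $D+\operatorname{div}f_j\ge b_j$. Then $D+\operatorname{div}(\min_j f_j)\ge\sum b_j$. Moving these chips a small common distance into $U$ shows that a point of $U$ is reached, a contradiction. ∎

Call $F$ *simple* if it is a sum of distinct points of valence two and $\Gamma\setminus\operatorname{supp}F$ is connected.

**Lemma 5.** A simple divisor is the only effective divisor in its class.

*Proof.* Suppose $f\in R(F)$ is nonconstant, and let $M$ be the set where it is minimal. Every boundary point of $M$ lies in $\operatorname{supp}F$ and has exactly one direction leaving $M$. Hence $M\setminus\operatorname{supp}F$ is a nonempty, proper, open and closed subset of $\Gamma\setminus\operatorname{supp}F$. This is impossible. ∎

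The next criterion is analogous to the local equations on a chain of loops in [CJP, §2].

**Lemma 6.** Let $D\in W^1_d(\Gamma)$, and suppose $D\sim p_i+F_i$ with $F_i$ simple for $i=1,\dots,n$. If the subspaces $H_1(\Gamma\setminus\operatorname{supp}F_i,\mathbb R)$ span $H_1(\Gamma,\mathbb R)$, then $D$ is an isolated point of $W^1_d(\Gamma)$.

*Proof.* Let $D_m\to D$ in $W^1_d(\Gamma)$. Lift $D_m-D$ to $\epsilon_m\in H_1(\Gamma,\mathbb R)^*$ with $\epsilon_m\to0$. Choose effective divisors $F_{i,m}\sim D_m-p_i$. By compactness of $\operatorname{Sym}^{d-1}\Gamma$ and Lemma 5, $F_{i,m}\to F_i$.

Thus $F_{i,m}-F_i$ bounds a sum of short paths near $\operatorname{supp}F_i$. The periods of this chain form a lift of $D_m-D$ tending to zero, so they equal $\epsilon_m$ for large $m$. They vanish on cycles avoiding $\operatorname{supp}F_i$. This holds for every $i$, so $\epsilon_m=0$ for large $m$. ∎

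### 2.2 Costs, ramps and funnels

Let $\operatorname{cost}_z(A)$ be the least integer $k$ such that $A+kz$ is winnable. The condition $\operatorname{cost}_z(A)\ge k$ is open in $A$. A class $\eta$ of degree zero has cost at least $0$, with equality only for $\eta=0$.

Suppose $\Gamma$ is obtained from $\Gamma_0$, which may be a point, by attaching graphs $\Gamma_i$ at single points $z_i$. Then $\operatorname{Pic}^0(\Gamma)=\prod_{i\geq 0}\operatorname{Pic}^0(\Gamma_i)$. For divisors $A_i$ on $\Gamma_i$, compute costs on $\Gamma_i$ and put
$$A=\sum_{i\geq0}A_i,\qquad A'=A_0-\sum_{i\ge1}\operatorname{cost}_{z_i}(A_i)\,z_i .$$

**Gluing rule.** The divisor $A$ is winnable on $\Gamma$ if and only if $A'$ is winnable on $\Gamma_0$. Moreover, $f\in R(A)$ implies $f|_{\Gamma_0}\in R(A')$.

Indeed, for $f\in R(A)$ and $i\geq1$, the divisor $A_i+\operatorname{div}(f|_{\Gamma_i})$ is effective away from $z_i$. Its coefficient at $z_i$ is therefore at most $-\operatorname{cost}_{z_i}(A_i)$. Conversely, functions on the pieces glue after adding constants.

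Suppose values $h(x)$ are given at the vertices of a graph, differing along each edge by at most its length. The *ramp* with these values rises on each edge with slope one from the lower end until it attains the higher value, and is then constant. On an edge $xy$ with $h(x)<h(y)$, adding $\operatorname{div}h$ moves one chip from $x$ a distance $h(y)-h(x)$ towards $y$.

For $k\ge2$, the *funnel* $\Phi_k$ has two vertices, a *mouth* $u$ and a *tip* $v$. They are joined by one short edge of length 1 and $k-1$ long edges of length 2. Its genus is $k-1$, and $\Phi_2$ is a loop as in Coppens's construction.

A ramp gives $ku\sim v+M$, where $M$ is the simple divisor formed by the midpoints of the long edges. Lemmas 4 and 5 give
$$\operatorname{cost}_u(-v)=k,\qquad \operatorname{cost}_u(-2v)>k,\qquad \operatorname{cost}_u(-E)\le k\deg E\quad(E\ge0).\tag{1}$$

### 2.3 An obstruction to lifting

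We use tropical independence, due to Jensen and Payne [JP]. In this subsection graphs have integer edge lengths and genus at least two.

Call $D$ *obstructed* if there are vertices $p_1,p_2,p_3$ and points $q_1,q_2,q_3$ with the following property. Whenever $f_i\in R(D-p_i)$ for $i=1,2,3$, constants can be added to the $f_i$ so that
$$f_j(q_j)<f_i(q_j)\qquad\text{for all } i\ne j.\tag{2}$$
This property depends only on the class of $D$.

**Lemma 7.** Let $D\in W^r_d(\Gamma)$. Suppose $D-E$ is obstructed for some effective $E$ of degree $r-1$ supported on vertices. Then $D$ is not liftable.

*Proof.* Suppose $\mathcal D$ is a lift of rank at least $r$ on a curve $X$. We may take $D$ to be its tropicalization. The value group is divisible and contains the length of a cycle, so it contains $\mathbb Q$. Hence $E$ lifts to an effective divisor $\mathcal E$, and each $p_i$ lifts to a point $P_i$.

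Fix a two-dimensional subspace of $H^0(X,\mathcal D-\mathcal E)$. In it choose nonzero $\varphi_i$ with $\mathcal D-\mathcal E+\operatorname{div}\varphi_i\ge P_i$. By the slope formula [BJ], the function $f_i=-\log|\varphi_i|$ on $\Gamma$ lies in $R(D-E-p_i)$. Add constants so that (2) holds.

The $\varphi_i$ are linearly dependent. So there are $a_i\in\mathbb R\cup\{\infty\}$, not all infinite, such that $\min_i(f_i+a_i)$ is attained at least twice at every point. But if $a_j$ is smallest, then only $f_j+a_j$ attains the minimum at $q_j$. ∎

## 3. Proof of Theorem 2

### An explicit graph

Let $B$ have vertices $o,x_1,x_2,x_3,y_1,y_2,y_3$ and the following edges:

* an edge $ox_i$ of length 3 for each $i$;
* an edge $x_iy_j$ of length 2 for each $i\ne j$;
* $s$ edges $oy_j$ of length 3 for each $j$.

It has genus $3s+3$. For $s=1$ it is the wheel with six spokes. Form $\Gamma$ by attaching at each $x_i$ a loop $\Phi_2$ with tip $p_i$. Put
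$$D=(2s+1)o+x_1+x_2+x_3 .$$

For $\{i,j,k\}=\{1,2,3\}$, let $h_i$ be the ramp with value 2 at $y_j$ and $y_k$, value 3 at $x_i$, value 4 at $p_i$, and value 0 at all other vertices. Then
$$D+\operatorname{div}h_i=p_i+F_i ,$$
where $F_i$ has one interior point on each of these edges: $x_iy_j$, $x_iy_k$, the $2s$ edges from $o$ to $y_j$ or $y_k$, and the long edge of the loop at $x_i$. The remaining edges connect all vertices, so $F_i$ is simple.

The divisor $D$ reaches $o$, the $x_i$ and the $p_i$. By truncation it also reaches the $y_j$. So it has rank at least one.

Let $L_i\subset H_1(B,\mathbb R)$ be the space of cycles avoiding $F_i$. It has a basis consisting of the cycle $o\,x_j\,y_i\,x_k$ and the $s$ cycles $o\,x_j\,y_i$. The three cycles of the first kind form a basis for the subdivided $K_4$ obtained by deleting all edges from $o$ to $y_1,y_2,y_3$. Each deleted edge lies in exactly one cycle of the second kind. Therefore
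$$H_1(B,\mathbb R)=L_1\oplus L_2\oplus L_3 .\tag{3}$$
The loops at $x_j$ and $x_k$ also avoid $F_i$. By Lemma 6, $D$ is isolated in $W^1_{2s+4}(\Gamma)$.

### Perturbation

Replace each vertex of $B$ by a tree, possibly a single point, so that the tree replacing $x_i$ has a free leaf $x_i'$. Call the result $B'$, and attach a loop at each $x_i'$ to get $\Gamma'$. Fix the trees so that $\Gamma'$ is trivalent.

Give the new tree edges any lengths in $(0,\varepsilon)$, change the old lengths by less than $\varepsilon$, and give the loops any lengths. These graphs form an open set. We show that the isolated point persists when $\varepsilon$ is small.

Let $G_i$ be the part of $F_i$ in $B$, and put $A_i=2x_i+G_i$. For $j=2,3$, the slopes of $h_j-h_1$ define an integral chain on $B$ with boundary $A_j-A_1$ and zero periods. Transport the $G_i$ and these chains to $B'$ by rescaling edges, and put $A_i'=2x_i'+G_i'$. Adding fixed integer multiples of the new edges gives chains with boundaries $A_j'-A_1'$ and periods $O(\varepsilon)$.

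Now move the $2s+2$ points of $G_i'$ along their edges. The periods $t_i$ of the displacement lie in $L_i^\perp\subset H_1(B,\mathbb R)^*$. The linear map from displacements to $L_i^\perp$ does not depend on the lengths. It is injective because $G_i$ is simple, and so it is bijective by dimension. By (3), the map
$$L_1^\perp\oplus L_2^\perp\oplus L_3^\perp\to \bigl(H_1(B,\mathbb R)^*\bigr)^2,\qquad (t_1,t_2,t_3)\mapsto(t_2-t_1,\ t_3-t_1)$$
is injective. Both sides have dimension $6s+6$, so it too is bijective.

Hence displacements of size $O(\varepsilon)$ cancel the periods of both chains. The corrected chains are the slopes of rational functions, and now $A_1'\sim A_2'\sim A_3'$.

Each edge of $B$ contains an interval on which $h_2-h_1$ or $h_3-h_1$ has nonzero slope, and this persists for the new functions. So $A_1'$ reaches an interior point of every old edge. It also reaches each $x_i'$ and the point one third of the way around each loop. By Lemma 4 it has rank at least one on $\Gamma'$. The points of $G_i'$ lie on the same edges as before, so Lemma 6 applies again. ∎

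## 4. Proof of Theorem 3

Let $o,x_1,x_2,x_3$ be the vertices of $K_4$, with a loop $\Phi_2$ at $x_i$ whose tip is $p_i$. Let $\kappa=o+x_1+x_2+x_3$, the canonical divisor of $K_4$. The ramp $h_i$ on $K_4$ with value 1 at $x_i$ and 0 at the other vertices gives $\kappa\sim4x_i$.

The divisor $2x_i$ is the only effective divisor in its class on $K_4$. Indeed, $K_4\setminus\{x_i\}$ is connected, so a nonconstant function in $R(2x_i)$ would be minimal only at $x_i$. That would require three chips.

### The class $\kappa$ is not liftable

It reaches all vertices of $\Gamma$, so it lies in $W^1_4(\Gamma)$. If $f_i\in R(\kappa-p_i)$, the gluing rule gives $f_i|_{K_4}\in R(\kappa-2x_i)$. Hence $f_i|_{K_4}=h_i$ up to a constant.

Let $q_j$ be the midpoint of the side opposite $x_j$ in the triangle $x_1x_2x_3$. Then $h_j(q_j)=0$, and $h_i(q_j)=1/2$ for $i\ne j$. So $\kappa$ is obstructed, and Lemma 7 applies.

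### Reduction to theta divisors

Write a class in $W^1_4(\Gamma)$ as $A+\eta_1+\eta_2+\eta_3$, with $A$ on $K_4$ and $\eta_i$ of degree zero on the $i$-th loop. Put
$$J=\{i:\eta_i\ne0\},\qquad A'=A-\sum_{i\in J}x_i .$$
By the gluing rule, $A'$ has rank at least one on $K_4$, and $A'-2x_i$ is winnable for $i\notin J$. We rule out $J\neq\emptyset$.

* If $|J|=3$, then $A'$ has degree one and cannot have rank one.
* If $|J|=2$, then $A'\sim2x_i$ for some $i$, and this has rank zero.
* If $|J|=1$, say $J=\{3\}$, then Riemann–Roch gives $A'\sim\kappa-p$ for a point $p$. Both $2x_1-p$ and $2x_2-p$ are then winnable, forcing $x_1=p=x_2$.

So $J=\emptyset$. Every class of degree four on $K_4$ has rank at least one, and therefore
$$W^1_4(\Gamma)\cong\bigcap_{i=1}^3\bigl(W^0_2(K_4)+2x_i\bigr).\tag{4}$$
By [MZ], $W^0_{2}(K_4)$ is a translate of the theta divisor $\Theta$. This is the image in the Jacobian of the set of points having more than one nearest point in the period lattice.

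### The intersection

Use the three 4-cycles of $K_4$ as coordinates. They are orthogonal and have equal norms, so the metric is a multiple of the Euclidean one. With suitable orientations, the periods of the edges are
$$ox_1=(0,1,-1),\qquad ox_2=(-1,0,1),\qquad ox_3=(1,-1,0),$$
$$x_2x_3=(0,1,1),\qquad x_3x_1=(1,0,1),\qquad x_1x_2=(1,1,0).$$
The period lattice is $\Lambda=4\mathbb Z^3\cup\bigl((2,2,2)+4\mathbb Z^3\bigr)$. Modulo $\Lambda$, the class $2(x_i-o)$ is $2e_i$, where $e_i$ is the $i$-th unit vector.

For $u\in\mathbb R^3$ put $\alpha_i=\operatorname{dist}(u_i,4\mathbb Z)-1\in[-1,1]$. The squared distances from $u$ to the two cosets forming $\Lambda$ are $\sum(1+\alpha_i)^2$ and $\sum(1-\alpha_i)^2$. So $u$ lies over $\Theta$ exactly when one of the following holds:

* $\sum\alpha_i=0$;
* $\sum\alpha_i<0$ and some $\alpha_i=1$;
* $\sum\alpha_i>0$ and some $\alpha_i=-1$.

Let $T$ be this set of triples. It is invariant under permutations and under $\alpha\mapsto-\alpha$. Translation by $2e_i$ changes the sign of $\alpha_i$. To compute (4), we must therefore find all $\alpha$ whose three single sign changes lie in $T$.

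If all $|\alpha_i|<1$, we get three linear equations whose only solution is $\alpha=0$.

If exactly one $|\alpha_i|$ equals 1, we may assume $\alpha_1=1$. We then need both $1-\alpha_2+\alpha_3\le0$ and $1+\alpha_2-\alpha_3\le0$, which is impossible.

Otherwise we may assume $\alpha=(1,\pm1,\alpha_3)$. Note that $(1,1,t)\in T$ only for $t=-1$, and $(-1,-1,t)\in T$ only for $t=1$. This excludes the minus sign and forces $\alpha=(1,1,1)$, which is a solution.

The solutions are thus $0$ and $\pm(1,1,1)$. The first means that all $u_i$ are odd integers, which gives four points modulo $\Lambda$. The other two mean that $u\in\Lambda$, which gives one point. So $W^1_4(\Gamma)$ has five points. ∎

## 5. Proof of Theorem 1

We build an isolated obstructed pencil with large $\rho$, attach a graph carrying a copy of $P$, and then raise the rank.

### 5.1 Blocks

A *block* is a triple $(\Gamma,z,Z)$ in which:

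* $\Gamma$ has integer edge lengths and $z$ is a vertex;
* $Z$ is a nonempty open and closed subset of some $W^1_d(\Gamma)$;
* $D-2z$ is not winnable for any $D\in Z$.

Its *type* is $(\rho,b)$, where $b=g-d+1$ and $\rho=g-2b$. It is *obstructed* if every class in $Z$ is.

For $D\in Z$ we have $\operatorname{cost}_z(D-z)=0$. So there is an open set $U\subset\operatorname{Pic}^d(\Gamma)$ with
$$U\cap W^1_d(\Gamma)=Z,\qquad \operatorname{cost}_z(D-z)\ge0\quad\text{for all }D\in U.\tag{5}$$

**Lemma 8.** Glue two blocks $(\Gamma_i,z,Z_i)$ at $z$. Then
$$Z=\{D_1+D_2-z: D_i\in Z_i\}\cong Z_1\times Z_2$$
defines a block whose type is the sum of the two types. It is obstructed if the first block is.

*Proof.* Let $D_i\in Z_i$. Since $\operatorname{cost}_z(D_i-z)=0$, the gluing rule shows that $D=D_1+D_2-z$ reaches every point and that $D-2z$ is not winnable. It also shows that $R(D-p)$ restricts into $R(D_1-p)$ for $p\in\Gamma_1$, which proves the last assertion.

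Now let $D_i\in U_i$, with $U_i$ as in (5), and suppose $D_1+D_2-z$ has rank at least one. By (5) and the gluing rule, $D_i$ reaches every point of $\Gamma_i$. So $D_i\in Z_i$. Hence the compact set $Z$ is open in the Brill–Noether locus. Types add because $g$ and $d-1$ add. ∎

For $j\ge0$, the locus $W^1_2(\Phi_{j+3})$ is the single class $u+v$. Indeed, $u+v$ has rank at least one by Lemma 4, and burning from $v$ shows that $u+w$ does not reach $v$ if $w\ne v$. Also $v-u$ is not winnable. So we have one-point *padding blocks* of type $(-j,\,j+1)$.

### 5.2 Isolated pencils with large $\rho$

**Proposition 9.** For all integers $\sigma\ge1$ and $b\ge14\sigma^{2/3}$ there is an obstructed one-point block of type $(\sigma,b)$.

*Proof.* Let $n\ge3$ and $s\ge1$. Take vertices $o$ and $x_i,y_i,p_i$ for $1\le i\le n$, joined by:

* a funnel $\Phi_{s+1}$ with mouth $o$ and tip $y_j$, for each $j$;
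* an edge $x_iy_j$ of length 2, for each $i\ne j$;
* a funnel $\Phi_{2n-3}$ with mouth $x_i$ and tip $p_i$, for each $i$.

The genus is $ns+3n(n-2)$. Put
$$D=(n-1)(s+1)\,o+(n-2)\sum_i x_i .$$

Let $h_i$ be the ramp with value 1 at $y_j$ for $j\ne i$, value 3 at $x_i$, value 4 at $p_i$, and value 0 at all other vertices. Adding $\operatorname{div}h_i$ empties $o$ and each $x_k$ with $k\ne i$. Each $y_j$ with $j\ne i$ receives one chip and passes it to $x_i$. The resulting $2n-3$ chips at $x_i$ enter its funnel.

Thus $D+\operatorname{div}h_i=p_i+F_i$, where $F_i$ consists of the midpoints of:

* the long edges $oy_j$ with $j\ne i$;
* the edges $x_ky_j$ with $j,k\ne i$;
* the long edges $x_ip_i$.

The short edges, the edges $x_iy_j$ and the edges $x_ky_i$ connect all vertices, so $F_i$ is simple. Using truncation for the $y_j$, we see that $D$ reaches every vertex. So it has rank at least one.

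The homology of the graph is spanned by the cycles inside funnels and the cycles $o\,y_j\,x_i\,y_k$ that use short edges at $o$. The latter cycles avoid $F_i$. So do all cycles in the funnel with tip $y_i$, and all cycles in the funnels with tips $p_k$, $k\ne i$. By Lemma 6, $D$ is isolated.

By Lemma 5, $D-2p_1$ is not winnable, and $R(D-p_i)$ consists of the functions $h_i+\text{const}$. Since $h_j(y_j)=0<1=h_i(y_j)$ for $i\ne j$, the class $D$ is obstructed. We obtain an obstructed one-point block with $z=p_1$. Writing $n=m+2$ and $s=t+m$, its type is
$$(mt,\ \ t+2m^2+4m).$$

Now take $m=\lfloor\sigma^{1/3}\rfloor$ and $t=\lceil\sigma/m\rceil\le m^2+3m+3$. Attach the padding block with $j=mt-\sigma\le m-1$. The result has type $(\sigma,b_0)$ with
$$b_0\le3m^2+8m+3\le14\sigma^{2/3}.$$
Finally attach $b-b_0$ padding blocks of type $(0,1)$. ∎

### 5.3 A block for every polyhedron

**Proposition 10.** For every nonempty compact polyhedron $P$ there is a block with $Z\cong P$, such that $Z$ contains a class supported at integer points.

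*Proof.* **Step 1: funnels impose equations on chip positions.** Let $H$ be a connected loopless multigraph with at least two vertices and integer edge lengths at most 4. Assign an integer $k_y\ge2$ to each vertex $y$. Form $B$ by joining a new vertex $z$ to each vertex of $H$ by an edge of length 4. Form $Y$ from $B$ by attaching at each $y$ a funnel $\Phi_{k_y}$ with mouth $y$ and tip $v_y$.

Let $Q$ be the product of the open edges of $H$. For $t=(t_e)\in Q$ put
$$D_t=z+\sum_e t_e ,\qquad d=\deg D_t.$$
The divisor $\sum t_e$ is simple. So $D_t-2z$ is not winnable, and $t\mapsto D_t$ is injective on classes. Since $\dim Q$ is the genus of $B$, this map identifies $Q$ with an open subset of $\operatorname{Pic}^d(B)$.

For each edge $e$ of $H$ at $y$, measure the distance along $e$ from $y$ to $t_e$. Let $\delta(y)$ be the least of these distances, and let $\mu_y(t)$ be the number of edges attaining it. We claim that, on $B$:

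(a) $D_t-ky$ is winnable if and only if $k\le\mu_y(t)$;

(b) $D_t-y-w$ is not winnable for distinct vertices $y,w$ of $H$.

Move the chip at $z$, and the chips on all edges of $H$ at $y$, a distance $\delta(y)$ towards $y$. This gives $D_t\sim\mu y+F$, where $\mu=\mu_y(t)$. The divisor $F$ has one interior point on $zy$, and one on each edge of $H$ other than the $\mu$ minimizing edges. It is simple, so Lemma 5 gives (a).

For (b), burn $(\mu-1)y+F$ from $w$. The fire reaches $z$, and then every vertex other than $y$. It reaches $y$ along $\mu$ edges, so $y$ burns. Then every point of $F$ burns. The divisor is thus $w$-reduced and has no chip at $w$, which proves (b).

Put
$$S=\{t\in Q:\mu_y(t)\ge k_y\text{ for all }y\}.$$
For $t\in S$, the divisor $D_t$ reaches all vertices of $Y$, so it has rank at least one.

Conversely, consider the classes $D_t+\sum_y\eta_y$, where $t\in Q$ and $\eta_y$ has degree zero on the funnel at $y$, with $\operatorname{cost}_y(\eta_y-v_y)\ge k_y$. They form an open subset of $\operatorname{Pic}^d(Y)$, which contains every $D_t$ by (1). If such a class reaches $v_y$, then
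$$D_t-k_y\,y-\sum_{w\ne y}\operatorname{cost}_w(\eta_w)\,w$$
is winnable on $B$. By (a) and (b), $\mu_y(t)\ge k_y$ and $\eta_w=0$ for all $w\ne y$.

Letting $y$ vary, we see that this open set meets $W^1_d(Y)$ exactly in $Z=\{D_t:t\in S\}$. So $(Y,z,Z)$ is a block whenever $S$ is compact and nonempty.

**Step 2: choosing the equations.** Triangulate $P$ by a simplicial complex $\Sigma$ on $\{1,\dots,N\}$. The graph $H$ has *main vertices* $a,a',a''$ and $y_i,y_i'$ for $1\le i\le N$. Join $a,a',a''$ in a triangle with sides of length 4, and join $y_i$ to $y_i'$ by an edge of length 3.

For each list in the table below, add a *test vertex* joined to each entry of the list by an edge of length 4. Repeated entries give parallel edges. Let $k_y$ be the valence of $y$ in $H$ if $y$ is a main vertex, and let $k_y=2$ if $y$ is a test vertex.

At a main vertex $y$, the condition defining $S$ says that all adjacent chips are at distance $\delta(y)$. The triangle then forces $\delta(a)=\delta(a')=\delta(a'')=2$. (This use of an odd cycle in a cone was suggested by the tricycle graphs of [DSW].) The edge $y_iy_i'$ lets us write
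$$\delta(y_i)=2-\xi_i,\qquad \delta(y_i')=1+\xi_i .$$

At a test vertex, the condition says that the maximum of $\delta$ over its list is attained at least twice. Reading the rows in order gives:

| List | Condition |
|---|---|
| $(a,a,y_i)$, for each $i$ | $\xi_i\ge0$ |
| $(a,a,y_i')$, for each $i$ | $\xi_i\le1$ |
| $(a,y_1',\dots,y_N')$ | $\xi_i=1$ for some $i$ |
| $(a,(y_i)_{i\in I})$, for each non-face $I$ of $\Sigma$ | $\xi_i=0$ for some $i\in I$ |

Every edge of $H$ has a main endpoint, so $\xi$ determines $t$. Every $\xi$ satisfying these conditions places all chips in the interiors of their edges. Hence
$$S\cong\{\xi\in[0,1]^N:\ \max_i\xi_i=1,\ \operatorname{supp}\xi\in\Sigma\}.$$
The map $\xi\mapsto\xi/\sum_i\xi_i$ is a homeomorphism from this set onto $|\Sigma|\cong P$. The vertices of $\Sigma$ give divisors supported at integer points. ∎

### 5.4 Raising the rank

**Proposition 11.** Let $(\Gamma,z,Z)$ be an obstructed block of genus $g_1$ and degree $d_1$, and put $b=g_1-d_1+1$. Let $r\ge1$ and $k\ge\max(2,b+1)$. Then there is a graph $\Gamma'$ of genus $g_1+(r+1)(k-1)$ such that $W^r_{d_1-1+rk}(\Gamma')$ has an open and closed subset homeomorphic to $Z$ containing no liftable class.

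*Proof.* Take $r+1$ copies of $\Phi_k$ with a common mouth $o$ and tips $v_0,\dots,v_r$. Attach $\Gamma$ by identifying $z$ with $v_0$. The resulting graph $\Gamma'$ has $r+1$ branches at $o$. Branch 0 contains $\Gamma$ and has genus $g_1+k-1$. For $D\in\operatorname{Pic}^{d_1}(\Gamma)$ put
$$D'=D-z+rk\,o .$$
We show that $\{D':D\in Z\}$ is the required set.

*Rank.* Let $D\in Z$, and let $E=\sum E_i$ be effective of degree $r$, with $E_i$ of degree $e_i$ on branch $i$. By the gluing rule and (1), it suffices to show that
$$D-z-E_0+e_0k\,o$$
is winnable on branch 0.

For $e_0=0$ this holds because $D$ reaches $z$. For $e_0=1$ it holds because $D$ reaches every point of $\Gamma$, and $ko$ reaches every point of the funnel, including $z$. For $e_0\ge2$ the degree is
$$d_1-1+e_0(k-1)\ \ge\ d_1-1+b+(k-1)\ =\ g_1+k-1,$$
so Riemann–Roch applies. Thus $D'$ has rank at least $r$.

*Openness.* Take $U$ as in (5). Consider the open set of classes $D'+\sum_{i=0}^r\eta_i$, where $D\in U$ and $\eta_i$ has degree zero on the $i$-th funnel, with $\operatorname{cost}_o(\eta_i-v_i)\ge k$. Suppose such a class has rank at least $r$. After subtracting any effective divisor of degree $r$, the costs of the branches at $o$ must sum to at most $rk$.

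1. Subtract $v_1+\dots+v_r$. Branches $1,\dots,r$ cost at least $k$ each. By (5), branch 0 costs at least $\operatorname{cost}_o(\eta_0)$. Hence $\eta_0=0$.
2. For $i\ge1$, subtract $z+\sum_{j\ne0,i}v_j$. Since $\operatorname{cost}_z(D-2z)\ge1$, branch 0 costs at least $k$. So branch $i$ costs at most 0, and $\eta_i=0$.
3. For $x\in\Gamma$, subtract $x+v_1+\dots+v_{r-1}$. Then branch 0 costs at most $k$. Since $\operatorname{cost}_o(-2v_0)>k$, we get $\operatorname{cost}_z(D-z-x)\le1$. So $D$ reaches $x$.

Thus $D\in Z$ and all $\eta_i$ vanish. This proves openness, and compactness gives closedness.

*Lifting.* Let $D\in Z$, $E=v_1+\dots+v_{r-1}$ and $p\in\Gamma$. By the gluing rule, $R(D'-E-p)$ restricts into $R(D-z-p+ko)$ on branch 0. On the funnel, $\operatorname{cost}_{v_0}(ko)=-1$ by (1). So this set restricts in turn into $R(D-p)$ on $\Gamma$. Hence $D'-E$ is obstructed, and Lemma 7 applies. ∎

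### 5.5 Conclusion

Take a block for $P$ from Proposition 10. After attaching a padding block, we may assume its type is $(-\lambda,b_P)$ with $\lambda\ge1$. Set
$$C_P=28\lambda^{2/3}+2b_P+1 .$$
Given $g,r,d$ as in Theorem 1, put
$$\beta=g-d+r,\qquad b=\lfloor\beta/2\rfloor,\qquad \rho_1=\rho+(r-1)b .$$
Then $0\le\rho_1\le g$, and
$$b-b_P\ \ge\ 14g^{2/3}+14\lambda^{2/3}\ \ge\ 14(\rho_1+\lambda)^{2/3}.$$

Proposition 9 gives an obstructed one-point block of type $(\rho_1+\lambda,\ b-b_P)$. Glue it to the block for $P$. By Lemma 8 we get an obstructed block of type $(\rho_1,b)$ with $Z\cong P$. Its genus is $g_1=\rho+(r+1)b$ and its degree is $d_1=g_1-b+1$.

Apply Proposition 11 with $k=\beta-b+1\geq\max(2,b+1)$. The new genus is
$$\rho+(r+1)b+(r+1)(\beta-b)=g,$$
and the new degree is
$$d_1-1+rk=\rho+r\beta+r=d .$$
All edge lengths are integers, and every step preserves the existence of a class supported at integer points. This proves Theorem 1. ∎

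## References

[ABBR] O. Amini, M. Baker, E. Brugallé, J. Rabinoff, *Lifting harmonic morphisms II: tropical curves and metrized complexes*, arXiv:1404.3390.

[Ba] M. Baker, *Specialization of linear systems from curves to graphs*, with an appendix by B. Conrad, Algebra Number Theory 2 (2008), 613–653.

[BJ] M. Baker, D. Jensen, *Degeneration of linear series from the tropical point of view and applications*, arXiv:1504.05544.

[Ca] D. Cartwright, *Lifting matroid divisors on tropical curves*, Res. Math. Sci. 2 (2015).

[CJP] D. Cartwright, D. Jensen, S. Payne, *Lifting divisors on a generic chain of loops*, Canad. Math. Bull. 58 (2015), 250–262; arXiv:1404.4001.

[CDPR] F. Cools, J. Draisma, S. Payne, E. Robeva, *A tropical proof of the Brill–Noether theorem*, Adv. Math. 230 (2012), 759–776.

[Co] M. Coppens, *A metric graph satisfying $w^1_4=1$ that cannot be lifted to a curve satisfying $\dim(W^1_4)=1$*, arXiv:1501.03740.

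[DSW] J. van Dobben de Bruyn, H. Smit, M. van der Wegen, *Discrete and metric divisorial gonality can be different*, arXiv:2106.12568.

[FL] W. Fulton, R. Lazarsfeld, *On the connectedness of degeneracy loci and special divisors*, Acta Math. 146 (1981), 271–283.

[GK] A. Gathmann, M. Kerber, *A Riemann–Roch theorem in tropical geometry*, Math. Z. 259 (2008), 217–230.

[GST] A. Gross, F. Shokrieh, L. Tóthmérész, *Effective divisor classes on metric graphs*, arXiv:1807.00843.

[He] X. He, *Smoothing of limit linear series on curves and metrized complexes of pseudocompact type*, arXiv:1707.04624; *Lifting divisors with imposed ramifications on a generic chain of loops*, arXiv:1710.02288.

[Je] D. Jensen, *The locus of Brill–Noether general graphs is not dense*, arXiv:1405.6338.

[JP] D. Jensen, S. Payne, *Tropical independence I: shapes of divisors and a proof of the Gieseker–Petri theorem*, Algebra Number Theory 8 (2014), 2043–2066.

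[Le] Y. Len, *The Brill–Noether rank of a tropical curve*, arXiv:1209.6309.

[LPP] C. M. Lim, S. Payne, N. Potashnik, *A note on Brill–Noether theory and rank-determining sets for metric graphs*, IMRN 2012, 5484–5504.

[Lu] Y. Luo, *Rank-determining sets of metric graphs*, J. Combin. Theory Ser. A 118 (2011), 1775–1793.

[MZ] G. Mikhalkin, I. Zharkov, *Tropical curves, their Jacobians and theta functions*, Contemp. Math. 465 (2008), 203–230.

[Pf] N. Pflueger, *Special divisors on marked chains of cycles*, arXiv:1603.07364.
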